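\documentclass[10pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\Ci}{C^\infty}
\DeclareMathOperator{\evol}{evol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\holim}{holim}

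\title{On the Lie group structure of mapping groups over non-compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The smooth maps from a compact manifold $M$ to a Lie group $K$ form a Fr\'echet--Lie group $\Ci(M,K)$. If $M$ is not compact, the usual charts are not available, and the work of Neeb and Wagemann left open for which $M$ there is a Lie group structure.

We solve this problem for the compact-open smooth topology. For connected $M$, the group $\Ci(M,K)$ is a Lie group for every finite-dimensional $K$ if and only if the integral homology of $M$ is finitely generated. In the non-compact case, these Lie groups are classified as manifolds by their homotopy type.

The proof follows the treatment of Quillen's obscure axiom by Henrard and van Roosmalen. We first show that $\Ci(M,K)$ becomes a manifold after multiplication by a vector space, and then we cancel this factor.
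\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Groups of smooth maps are among the basic examples of infinite-dimensional Lie theory (see \cite{Milnor84, Neeb06}). If $M$ is a compact manifold and $K$ is a Lie group with Lie algebra $\fk$, then a chart of $K$ at the identity gives a chart of $\Ci(M,K)$ with values in $\Ci(M,\fk)$. If $M$ is not compact, this construction breaks down. A neighborhood of the identity in the compact-open smooth topology imposes no condition outside a compact subset of $M$, so its elements need not take their values in a chart of $K$.

Some of these groups are nevertheless Lie groups. Neeb and Wagemann \cite{NeebWagemann08} showed that $\Ci(M,K)$ has at most one Lie group structure with Lie algebra $\Ci(M,\fk)$ for which the evaluation map is smooth. They constructed such a structure when the universal cover of $K$ is diffeomorphic to a vector space, when the logarithmic derivatives form a submanifold of $\Omega^1(M,\fk)$ in a suitable sense, and when $M$ is the product of $\bR^k$ with a compact manifold. The case $M=\bR$ appears in \cite{KrieglMichor97}, and products of compact and one-dimensional manifolds are studied further in \cite{GlocknerSchmeding22}. The problem of deciding for which $M$ such a structure exists was left open. To our knowledge, it was not settled even for contractible $M$ and $K=SU(2)$.

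Throughout, $M$ is a connected, second countable, finite-dimensional manifold without boundary, and $K$ is a connected finite-dimensional Lie group. The group $\Ci(M,K)$ always carries the compact-open smooth topology.

\subsection{A homological criterion}

Our main result says that the answer depends only on the homology of $M$.

\begin{theorem}\label{theorem:Main}
The following are equivalent:
\begin{enumerate}
\item\label{item:Homology} The group $H_*(M;\bZ)$ is finitely generated.
\item\label{item:Lie} For every $K$, the topological group $\Ci(M,K)$ has the structure of a regular Fr\'echet--Lie group with Lie algebra $\Ci(M,\fk)$, for which the evaluation map $\Ci(M,K)\times M\to K$ is smooth.
\item\label{item:LC} For every $N\geq 1$, the group $\Ci(M,U(N))$ is locally contractible.
\end{enumerate}
\end{theorem}

Condition \eqref{item:Homology} places no restriction on the ends of $M$, and $\pi_1(M)$ need not be finitely generated. It holds for interiors of compact manifolds with boundary, and for all contractible manifolds, including the Whitehead manifold and the exotic $\bR^4$'s.

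We also determine the underlying manifolds. Let $s$ be the Fr\'echet space of rapidly decreasing real sequences, and put $\sS=s^{\bN}$.

\begin{theorem}\label{theorem:Classification}
Assume that $M$ is non-compact, that $H_*(M;\bZ)$ is finitely generated, and that $K\neq 1$.
\begin{enumerate}
\item The Lie group $\Ci(M,K)$ is diffeomorphic to an open subset of $\sS$.
\item Two Lie groups of this form are diffeomorphic if and only if they are homotopy equivalent.
\item If $M$ is acyclic, then $\Ci(M,K)$ is diffeomorphic to $K\times \sS$.
\end{enumerate}
\end{theorem}

Both theorems are proved in \S\ref{section:Equivalences}. For one fixed group $K$, condition \eqref{item:Homology} is not necessary (take $K=\bR$). In that case we obtain a sufficient condition, corollary \ref{corollary:FixedK}, but we do not claim that it is necessary. We do not treat holomorphic maps, infinite-dimensional $K$, or finer topologies.

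\subsection{Stabilization and cancellation}

Our strategy comes from the work of Henrard and van Roosmalen on one-sided exact categories \cite{HenrardVanRoosmalen20}. They observe that if a composition $g\circ f$ is a deflation, then $g$ becomes a deflation after a summand is added to its domain. The proof consists of multiplying by elementary matrices \cite[proposition 3.4]{HenrardVanRoosmalen20}. This turns the obscure axiom into a cancellation property \cite[proposition 3.5]{HenrardVanRoosmalen20}. The objects that have to be added to repair the axiom are those which belong to the category after a summand is added to them.

The category of Fr\'echet manifolds is not additive, so their theorems do not apply to it. Their method does: there is a nonlinear version of the elementary matrix (proposition \ref{proposition:Shear}), and applying it infinitely often gives the following stable statement. The isomorphisms are those of \S\ref{subsection:SmoothSpaces}; they preserve both the topology and the smooth families.

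\begin{theorem}\label{theorem:IntroStable}
If $M$ is non-compact and $H_*(M;\bZ)$ is finitely generated, then there is an open subset $L\subseteq s$ such that $\Ci(M,K)\times\sS\cong L\times\sS$.
\end{theorem}

As in the additive setting, the extra factor cannot be cancelled in general: a space $R$ with $R\times \sS\cong\sS$ need not be a manifold (example \ref{example:NoCancellation}). For mapping groups it can be cancelled, because $M$ is not compact.

\begin{theorem}\label{theorem:IntroCancellation}
If $M$ is non-compact and $K\neq 1$, then $\Ci(M,K)\cong\Ci(M,K)\times\sS$.
\end{theorem}

Several other ingredients are borrowed. The use of the logarithmic derivative is as in \cite{KrieglMichor97, NeebWagemann08}. The interleaving of towers in \S\ref{section:Towers} is a dual form of Mazur's argument for stable diffeomorphism \cite{Mazur61}, and lemma \ref{lemma:Small} is Pe\l czy\'nski's decomposition method. The topological counterparts of our results are Toru\'nczyk's factor theorem \cite{Torunczyk74} and the theorem of Dobrowolski and Toru\'nczyk on groups which are absolute neighborhood retracts \cite{DobrowolskiTorunczyk81}; these produce homeomorphisms, but no smooth charts. The homotopy type of function spaces with non-compact domain has been studied by means of towers in \cite{Smrekar07}.

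\section{Preliminaries}\label{section:Preliminaries}

In this section we fix the category in which we work and recall some standard facts. We write $I=[0,1]$.

\subsection{Smooth spaces}\label{subsection:SmoothSpaces}

A \emph{plot} of a Fr\'echet manifold $X$ is a smooth map to $X$ from an open subset of a Euclidean space. A map between Fr\'echet manifolds is smooth, and in particular continuous, if and only if it sends plots to plots (see \cite[\S 4]{KrieglMichor97}). We use this criterion without further comment.

\begin{definition}
A \emph{smooth space} is a subset of a countable product of Fr\'echet manifolds. It carries the subspace topology, and its \emph{plots} are the maps all of whose components are plots. A \emph{morphism} of smooth spaces is a continuous map that sends plots to plots.
\end{definition}

Fr\'echet manifolds form a full subcategory of the category of smooth spaces. A countable product of Fr\'echet spaces, regarded as a smooth space, is isomorphic to the product Fr\'echet space.

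\subsection{Mapping groups}

\begin{notation}\label{notation:Tower}
Let $M$ be non-compact. We choose an exhaustion $M_0\subseteq M_1\subseteq\cdots$ of $M$ by connected compact submanifolds with boundary, of codimension zero, such that $M_n$ lies in the interior of $M_{n+1}$. We write
\[G=\Ci(M,K),\qquad G_n=\Ci(M_n,K),\qquad \fg_n=\Ci(M_n,\fk),\]
and $\rho_n\colon G_{n+1}\to G_n$ for the restriction map.
\end{notation}

Each $G_n$ is a Fr\'echet--Lie group with Lie algebra $\fg_n$, and its plots $U\to G_n$ are the smooth maps $U\times M_n\to K$ (see, for example, \cite{GlocknerSchmeding22}). We regard $G=\varprojlim G_n$ as a smooth space. Its topology is the compact-open smooth topology, and its plots are the smooth maps $U\times M\to K$.

For $\xi\in\Ci(I,\fk)$, let $\evol(\xi)=\gamma(1)$, where $\gamma\colon I\to K$ is the solution of $\gamma^{-1}\dot\gamma=\xi$ with $\gamma(0)=1$. Applying this pointwise gives maps
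\[\evol\colon\Ci(I,\fg_n)\to G_n\quad\text{and}\quad\evol\colon \Ci(I,\Ci(M,\fk))\to G.\]
They send plots to plots, since solutions of ordinary differential equations depend smoothly on parameters.

By Seeley's theorem \cite{Seeley64}, the restriction $\Ci(M)\to\Ci(M_n)$ has a continuous linear right inverse. The same holds for the restriction to a closed coordinate cube, and the extensions can be chosen with support in any given neighborhood of the cube.

\subsection{Stable isomorphism}

We call a Fr\'echet space \emph{small} if it is isomorphic to a complemented subspace of $\sS$. Recall that $\Ci(I^d)\cong s$ for $d\geq 1$, and that $\Ci(I,s)\cong s$. Both follow from $\Ci(I)\cong s$ (see \cite[\S 29]{MeiseVogt97}) and $s\mathbin{\widehat\otimes}s\cong s$.

\begin{lemma}\label{lemma:Small}
\begin{enumerate}
\item A countable product of small spaces is small.
\item If $E$ is small, then $E\times\sS\cong\sS$.
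\item The spaces $\Ci(I,s)$, $\Ci(I,\fk)$ and $\Ci(I,\fg_n)$ are small.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement follows from $\sS^{\bN}\cong\sS$. If $\sS\cong E\times E'$, then $\sS\cong E^{\bN}\times (E')^{\bN}\cong E\times\sS$, which is the second statement. For the third, only $\Ci(I,\fg_n)$ needs an argument. By Seeley's theorem, it is complemented in $\Ci(I\times M,\fk)$. Choose a locally finite family of closed coordinate cubes $Q_j$ whose interiors cover $M$. A subordinate partition of unity gives a left inverse of the restriction $\Ci(I\times M,\fk)\to\prod_j\Ci(I\times Q_j,\fk)$, and the target is small.
\end{proof}

\begin{definition}
Two smooth spaces $X$ and $Y$ are \emph{stably isomorphic}, written $X\sim Y$, if $X\times\sS\cong Y\times\sS$.
\end{definition}

By lemma \ref{lemma:Small}, we have $X\times E\sim X$ for every small space $E$.

\subsection{Smoothing of maps}

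By a \emph{smooth neighborhood retract} we mean a Fr\'echet manifold which is a smooth retract of an open subset of a nuclear Fr\'echet space. Open subsets of $s$ are examples. Embed $K$ in some $\bR^d$, with a tubular neighborhood $T$. Then $K$ is a smooth retract of $T$, and $G_n$ is a smooth retract of the open subset $\Ci(M_n,T)$ of $\Ci(M_n,\bR^d)$. So $K$ and $G_n$ are examples as well.

We recall the following result of Palais \cite[theorem 16]{Palais66}. If $u\colon E\to E'$ is a continuous linear map with dense image between metrizable locally convex spaces, and $O\subseteq E'$ is open, then $u^{-1}(O)\to O$ is a homotopy equivalence. Applied to $O=C(M_n,T)$, it shows that the inclusion $G_n\to C(M_n,K)$ into the space of continuous maps is a homotopy equivalence.

\begin{lemma}\label{lemma:Smoothing}
Let $X$ and $Y$ be smooth neighborhood retracts. Every continuous map $Y\to X$ is homotopic to a smooth map, and homotopic smooth maps are smoothly homotopic.
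\end{lemma}

\begin{proof}
Using the retractions, we may assume that $X$ and $Y$ are open in nuclear Fr\'echet spaces. Then $Y$ and $Y\times\bR$ have smooth partitions of unity \cite[theorem 16.10]{KrieglMichor97}. Let $f\colon Y\to X$ be continuous. Cover $X$ by convex open sets $O_\alpha$, and let $(U_i)$ be an open star refinement of the cover $(f^{-1}O_\alpha)$. Choose a subordinate partition of unity $(\varphi_i)$ and points $y_i\in U_i$. The map $f'=\sum_i\varphi_i f(y_i)$ is smooth, and for each $y$ the segment from $f(y)$ to $f'(y)$ lies in some $O_\alpha$. This proves the first statement.

For the second, apply this construction to a homotopy $h\colon Y\times\bR\to X$ between smooth maps $h_0$ and $h_1$. The linear homotopies from $h_0$ to $h'_0$ and from $h'_1$ to $h_1$ are smooth. After reparametrization, they can be concatenated smoothly with $h'$.
\end{proof}

\section{Transports and shears}\label{section:Transports}

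In an additive category, suppose that $f_0,f_1\colon Y\to X$ and $p\colon F\to X$ satisfy $f_1-f_0=ph$ for some $h\colon Y\to F$. Then
\[\begin{pmatrix} f_1 & p\end{pmatrix}\begin{pmatrix}1&0\\-h&1\end{pmatrix}=\begin{pmatrix} f_0 & p\end{pmatrix},\]
so the two maps become isomorphic once the summand $F$ is added to their domain. This is the elementary matrix used in \cite[proposition 3.4]{HenrardVanRoosmalen20}. In this section, we prove a version for manifolds, in which $h$ is replaced by a homotopy.

For a Fr\'echet manifold $X$, we write $PX$ for the set of smooth paths $I\to X$. A plot $U\to PX$ is a smooth map $U\times I\to X$.

\begin{definition}\label{definition:Transport}
A \emph{transport} on a Fr\'echet manifold $X$ consists of a small Fr\'echet space $F$, a smooth map $X\times F\to X\colon (x,\xi)\mapsto x\cdot\xi$, and a map $\delta\colon PX\to F$, satisfying the following axioms:
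\begin{enumerate}[label=\textbf{T\arabic*}]
\item\label{T1} We have $x\cdot 0=x$, and $(x,\xi)\mapsto(x\cdot\xi,\xi)$ is a diffeomorphism of $X\times F$.
\item\label{T2} The map $PX\to X\times F\colon\gamma\mapsto(\gamma(0),\delta\gamma)$ is a bijection, and both it and its inverse send plots to plots.
\item\label{T3} For every path $\gamma$, we have $\gamma(1)=\gamma(0)\cdot\delta\gamma$.
\end{enumerate}
\end{definition}

\begin{example}\label{example:GroupTransport}
The group $G_n$ has a transport given by
\[F_n=\Ci(I,\fg_n),\qquad g\cdot\xi=g\evol(\xi),\qquad \delta\gamma=\gamma^{-1}\dot\gamma.\]
The same formulas give a transport on $K$.
\end{example}

We also need transports on manifolds which are not groups. The next proposition provides them in every countable homotopy type.

\begin{proposition}\label{proposition:Models}
Every nonempty countable simplicial complex is homotopy equivalent to an open subset $L\subseteq s$ that admits a transport.
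\end{proposition}

\begin{proof}
We may assume that the vertices are natural numbers. For a simplex $\sigma$, put
\[U_\sigma=\Big\{x\in\ell^2 \;\Big|\; \min_{i\in\sigma}x_i>\sup_{j\notin\sigma}x_j\Big\}.\]
This set is open and convex. Let $\widehat L=\bigcup_\sigma U_\sigma$ and $L=\widehat L\cap s$. If $\sigma$ and $\tau$ are incomparable, then $U_\sigma\cap U_\tau=\emptyset$. If $\sigma_1\subset\cdots\subset\sigma_r$, then the sum of their indicator functions lies in every $U_{\sigma_i}\cap s$. Hence the sets $U_\sigma\cap s$ form a convex open cover of $L$ whose nerve is the barycentric subdivision of the complex. By the nerve theorem \cite[corollary 4G.3]{Hatcher02}, the space $L$ has the required homotopy type.

Let $d(x)=\dist(x,\ell^2\setminus\widehat L)$. Using a smooth partition of unity, choose a smooth function $\varepsilon\colon\widehat L\to(0,1]$ with $\varepsilon\leq d$. Put $F=\Ci(I,s)$. For $\xi\in F$, consider the differential equation
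\begin{equation}\label{equation:ODE}
\dot\gamma(t)=\varepsilon(\gamma(t))\,\xi(t)
\end{equation}
in the open subset $\widehat L$ of the Hilbert space $\ell^2$. Let $C=\max_t\|\xi(t)\|$. Along a solution, we have $\|\dot\gamma\|\leq C$ and $\|\dot\gamma\|\leq C\,d(\gamma)$. By Gronwall's inequality, $d(\gamma)$ is bounded away from zero. A solution therefore has a limit in $\widehat L$ at each end of its interval of definition. It follows that, for any initial time and initial value, the solution exists on all of $I$. As a map to $\ell^2$, it depends smoothly on parameters.

If $\gamma(t_0)\in s$, then the formula
\[\gamma(t)=\gamma(t_0)+\int_{t_0}^t\varepsilon(\gamma(u))\,\xi(u)\,du\]
shows that $\gamma$ takes values in $L$. As $\varepsilon(\gamma(u))$ is a scalar that depends smoothly on $u$ and on the parameters, the same formula shows that $\gamma$ depends smoothly on parameters as a map to $s$.

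Define $x\cdot\xi=\gamma(1)$, where $\gamma$ solves \eqref{equation:ODE} with $\gamma(0)=x$, and define $\delta\gamma=\dot\gamma/\varepsilon(\gamma)$. Solving \eqref{equation:ODE} backwards from $t=1$ gives the inverse required in \ref{T1}. Axioms \ref{T2} and \ref{T3} hold by construction.
\end{proof}

\begin{proposition}[The shear lemma]\label{proposition:Shear}
Let $X$ be a Fr\'echet manifold with a transport, let $Y$ be a Fr\'echet manifold, and let $f_0,f_1\colon Y\to X$ be smoothly homotopic maps. There is a diffeomorphism of $Y\times F$ of the form $(y,\xi)\mapsto(y,\theta(y,\xi))$ such that
\[f_1(y)\cdot\theta(y,\xi)=f_0(y)\cdot\xi.\]
\end{proposition}

\begin{proof}
Let $h\colon Y\times I\to X$ be a smooth homotopy from $f_0$ to $f_1$, and put $\eta(y)=\delta(h(y,-))$. By \ref{T2}, the map $\eta\colon Y\to F$ is smooth. By \ref{T3}, we have $f_0(y)\cdot\eta(y)=f_1(y)$.

Given $(y,\xi)$, let $\gamma$ be the path with $\gamma(0)=f_0(y)$ and $\delta\gamma=\xi$. Define
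\begin{equation}\label{equation:Shear}
\gamma'(t)=\gamma(t)\cdot\big((1-t)\,\eta(y)\big),\qquad \theta(y,\xi)=\delta\gamma'.
\end{equation}
Then $\gamma'(0)=f_1(y)$ and $\gamma'(1)=\gamma(1)$, so the required identity follows from \ref{T3}.

By \ref{T1}, the first equation in \eqref{equation:Shear} can be solved uniquely and smoothly for $\gamma$, and $\gamma'(0)=f_1(y)$ forces $\gamma(0)=f_0(y)$. Hence $(y,\xi)\mapsto(y,\theta(y,\xi))$ is bijective. By \ref{T2}, both this map and its inverse send plots to plots.
\end{proof}

\section{The stable type of a tower}\label{section:Towers}

In this section we prove theorem \ref{theorem:IntroStable}. We replace $G=\varprojlim G_n$ by a homotopy limit, and use the shear lemma to show that, up to stable isomorphism, a homotopy limit only depends on homotopical data.

\subsection{Homotopy limits}

\begin{definition}
Let $X_0\xleftarrow{f_0}X_1\xleftarrow{f_1}\cdots$ be a tower of Fr\'echet manifolds and smooth maps, where each $X_n$ has a transport with space $F_n$. We define the smooth space
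\[\holim(X_n,f_n)=\Big\{(x_n,\xi_n)_n\in\prod_{n\geq 0}X_n\times F_n\;\Big|\; x_n=f_n(x_{n+1})\cdot\xi_n\text{ for all }n\Big\}.\]
\end{definition}

\begin{proposition}\label{proposition:Holim}
With the notation above, the following hold.
\begin{enumerate}
\item\label{item:HolimHomotopy} If each $f_n$ is smoothly homotopic to $f'_n$, then $\holim(X_n,f_n)\cong\holim(X_n,f'_n)$.
\item\label{item:HolimSub} We have
\[\holim(X_{2n},f_{2n}f_{2n+1})\sim\holim(X_n,f_n)\sim\holim(X_{2n+1},f_{2n+1}f_{2n+2}).\]
\item\label{item:HolimConstant} For a constant tower, we have $\holim(X,1_X)\sim X$.
\end{enumerate}
\end{proposition}

\begin{proof}
\begin{enumerate}
\item Let $\theta_n$ be given by proposition \ref{proposition:Shear} for $f_n$ and $f'_n$. Keep all $x_n$ fixed, and replace $\xi_n$ by $\theta_n(x_{n+1},\xi_n)$. This is an automorphism of the smooth space $\prod_n X_n\times F_n$, and it carries the first homotopy limit onto the second.

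\item The coordinates $x_{2n+1}$ are determined by the others. After eliminating them, the equations become
\[x_{2n}=g_n(x_{2n+2},\xi_{2n+1})\cdot\xi_{2n},\qquad\text{where}\quad g_n(x,\xi)=f_{2n}\big(f_{2n+1}(x)\cdot\xi\big).\]
The formula $g_n(x,t\xi)$ gives a smooth homotopy between $g_n$ and the map $(x,\xi)\mapsto f_{2n}f_{2n+1}(x)$. Apply proposition \ref{proposition:Shear} with $Y=X_{2n+2}\times F_{2n+1}$. The $n$-th shear changes only $\xi_{2n}$, and it involves no other coordinate that is being changed. So the shears can be applied simultaneously. In the new coordinates, the equations read $x_{2n}=f_{2n}f_{2n+1}(x_{2n+2})\cdot\xi_{2n}$, and the $\xi_{2n+1}$ are free. Hence
\[\holim(X_n,f_n)\cong\holim(X_{2n},f_{2n}f_{2n+1})\times\prod_n F_{2n+1},\]
and the last factor is small. Next, eliminating $x_0$ shows that $\holim(X_n,f_n)\cong F_0\times\holim(X_{n+1},f_{n+1})$. The second stable isomorphism therefore follows from the first.

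\item By \ref{T1}, the point $x_{n+1}$ is a smooth function of $x_n$ and $\xi_n$. Hence the map $(x_n,\xi_n)_n\mapsto(x_0,(\xi_n)_n)$ is an isomorphism onto $X\times F^{\bN}$.\qedhere
\end{enumerate}
\end{proof}

From now on, we use notation \ref{notation:Tower} and the transports of example \ref{example:GroupTransport}.

\begin{proposition}\label{proposition:LimIsHolim}
We have $G\sim\holim(G_n,\rho_n)$.
\end{proposition}

\begin{proof}
Let $e_n\colon\fg_n\to\Ci(M,\fk)$ be a continuous linear extension operator. For $\xi_n\in F_n$, put $u_n=\evol(e_n\circ\xi_n)\in G$, so that $u_n|_{M_n}=\evol(\xi_n)$. Define $c_0=1$ and
\[c_n=(u_{n-1}\cdots u_1u_0)|_{M_n}\in G_n.\]
Then $c_n$ is a smooth function of $\xi_0,\dots,\xi_{n-1}$, and $\rho_n(c_{n+1})=\evol(\xi_n)\,c_n$.

The substitution $g'_n=g_nc_n$, which leaves the $\xi_n$ unchanged, is an automorphism of $\prod_nG_n\times F_n$. Since
\[\rho_n(g'_{n+1})=\rho_n(g_{n+1})\evol(\xi_n)\,c_n,\]
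the equation $g_n=\rho_n(g_{n+1})\cdot\xi_n$ is equivalent to $g'_n=\rho_n(g'_{n+1})$. Hence $\holim(G_n,\rho_n)\cong G\times\prod_nF_n$.
\end{proof}

\subsection{Homotopy constant towers}

\begin{definition}
The pair $(M,K)$ is \emph{homotopy constant} with \emph{value} a topological space $Z$ if, for some exhaustion, there are continuous maps $a_n\colon G_n\to Z$ and $b_n\colon Z\to G_n$ such that $a_nb_n\simeq 1_Z$ and $b_na_{n+1}\simeq\rho_n$ for all $n$.
\end{definition}

\begin{proposition}\label{proposition:Stable}
Let $(M,K)$ be homotopy constant with value $Z$.
\begin{enumerate}
\item The space $Z$ is homotopy equivalent to an open subset of $s$ that admits a transport.
\item If $L$ is any smooth neighborhood retract that admits a transport and is homotopy equivalent to $Z$, then $G\sim L$.
\end{enumerate}
\end{proposition}

\begin{proof}
The space $Z$ is dominated by $G_0$, which is a separable absolute neighborhood retract. By \cite[theorem 1]{Milnor59}, it has the homotopy type of a countable simplicial complex. The first statement now follows from proposition \ref{proposition:Models}.

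For the second, we may replace $Z$ by $L$. By lemma \ref{lemma:Smoothing}, we may assume that the maps $a_n$ and $b_n$ and the homotopies are smooth. Consider the tower
\[G_0\xleftarrow{\;b_0\;}L\xleftarrow{\;a_1\;}G_1\xleftarrow{\;b_1\;}L\xleftarrow{\;a_2\;}G_2\longleftarrow\cdots.\]
Its even subtower has the maps $b_na_{n+1}$, and its odd subtower has the maps $a_{n+1}b_{n+1}$. Propositions \ref{proposition:LimIsHolim} and \ref{proposition:Holim} give
\begin{align*}
G&\sim\holim(G_n,\rho_n)\cong\holim(G_n,b_na_{n+1})\\
&\sim\holim(L,a_{n+1}b_{n+1})\cong\holim(L,1_L)\sim L.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{proposition:Homology}
If $M$ is non-compact and $H_*(M;\bZ)$ is finitely generated, then $(M,K)$ is homotopy constant. If $M$ is acyclic, one can take $K$ as the value.
\end{proposition}

\begin{proof}
Choose a base point in $M_0$, and write $C_*$ for spaces of based maps. Since $K\simeq\Omega BK$, there are homotopy equivalences
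\[G_n\simeq C(M_n,K)\cong K\times C_*(M_n,K)\simeq K\times C_*(\Sigma M_n,BK),\]
and they commute with the restriction maps.

The reduced suspension $\Sigma M$ is a simply connected CW complex with finitely generated homology. By \cite[proposition 4C.1]{Hatcher02}, there are a finite CW complex $X$ and mutually inverse based homotopy equivalences $j\colon X\to\Sigma M$ and $i\colon\Sigma M\to X$. If $M$ is acyclic, we take $X$ to be a point.

Every compact subset of $\Sigma M$ lies in some $\Sigma M_n$. After passing to a subsequence of the exhaustion, we may thus assume that $j(X)\subseteq\Sigma M_0$, and that a chosen based homotopy $ji\simeq 1$ maps $\Sigma M_n\times I$ into $\Sigma M_{n+1}$. We obtain maps $j_n\colon X\to\Sigma M_n$ and $i_n\colon\Sigma M_n\to X$ such that $i_nj_n\simeq 1_X$ and $j_{n+1}i_n$ is homotopic to the inclusion. Now take $Z=K\times C_*(X,BK)$, and let $a_n$ and $b_n$ be induced by $j_n$ and $i_n$, respectively.
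\end{proof}

Theorem \ref{theorem:IntroStable} follows from propositions \ref{proposition:Stable} and \ref{proposition:Homology}.

\section{Cancellation}\label{section:Cancellation}

We start with an example which shows that theorem \ref{theorem:IntroStable} does not by itself make $G$ a manifold. It is modeled on the retracts of varying dimension in polyfold theory \cite{HoferWysockiZehnder10}.

\begin{example}\label{example:NoCancellation}
Let $\omega$ be the Fr\'echet space of all real sequences $(v_n)_{n\geq 1}$. Choose smooth functions $\alpha_n\colon\bR\to[0,\pi/2]$ with $\alpha_n(t)=0$ for $t\leq 1/(n+1)$ and $\alpha_n(t)=\pi/2$ for $t\geq 1/n$. Define $A_t\colon\omega\to\omega$ by
\[(A_tv)_n=v_n\cos\alpha_n(t)+v_{n+1}\sin\alpha_n(t).\]
The rows of $A_t$ are orthonormal, so its transpose $B_t$ satisfies $A_tB_t=1$. Both families are smooth, as one sees coordinatewise. The kernel of $A_t$ is zero for $t\leq 0$ and a line for $t>0$.

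The smooth space $R=\{(t,v)\mid A_tv=0\}$ is connected. It has dimension one where $t<0$ and dimension two where $t>0$, so it is not a manifold. However, $(t,v,w)\mapsto(t,v+B_tw)$ is an isomorphism $R\times\omega\to\bR\times\omega$. As $\omega$ is small, we find $R\times\sS\cong\sS$.
\end{example}

To cancel the factor $\sS$ from $G\times\sS$, we show that $G$ already has such a factor.

\begin{lemma}\label{lemma:Functional}
If $\fk\neq 0$, there are $x\in\fk$ and $\lambda\in\fk^*$ with $\lambda(x)=1$ and $\lambda\circ\ad x=0$.
\end{lemma}

\begin{proof}
We need an element $x\notin[x,\fk]$. If $\fk$ is nilpotent, take any $x\notin[\fk,\fk]$. Otherwise, Engel's theorem gives an $x$ for which $\ad x$ is not nilpotent. If we had $x=[x,y]$, then
\[\tr\big((\ad x)^r\big)=\tr\big((\ad x)^{r-1}[\ad x,\ad y]\big)=0\]
for all $r\geq 1$, and $\ad x$ would be nilpotent.
\end{proof}

\begin{proof}[Proof of theorem \ref{theorem:IntroCancellation}]
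Let $x$ and $\lambda$ be as in lemma \ref{lemma:Functional}. Then $\lambda\circ\Ad(\exp tx)=\lambda$ for all $t\in\bR$. For $g\in G$, consider the real one-form $\beta(g)=\lambda(g^{-1}dg)$ on $M$. For $f\in\Ci(M)$, we have
\begin{equation}\label{equation:Gauge}
\beta\big(g\exp(fx)\big)=\lambda\big(\Ad(\exp(-fx))(g^{-1}dg)+x\,df\big)=\beta(g)+df.
\end{equation}

Let $d=\dim M$. As $M$ is non-compact, it contains a locally finite sequence of disjoint closed coordinate cubes $Q_j\cong I^d$. Let $Q'_j\subseteq Q_j$ correspond to $[\tfrac13,\tfrac23]^d$, and put $A=\prod_j\Ci(Q'_j)\cong\sS$. Choose continuous linear extension operators $\Ci(Q'_j)\to\Ci(M)$ whose values are supported in the interior of $Q_j$. Their sum is a continuous linear map $\iota\colon A\to\Ci(M)$. Define a continuous linear map $J\colon\Omega^1(M)\to A$ by
\[(J\beta)_j(t_1,\dots,t_d)=\int_0^{t_1}\beta(\partial_1)(u,t_2,\dots,t_d)\,du,\]
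using the coordinates on $Q_j$. Since $\iota(a)$ vanishes on the boundary of each $Q_j$, we have $J(d\iota(a))=a$.

The additive group $A$ acts on $G$ by $g*a=g\exp(\iota(a)x)$. By \eqref{equation:Gauge}, the map $\mu=J\circ\beta\colon G\to A$ satisfies $\mu(g*a)=\mu(g)+a$. Both the action and $\mu$ are morphisms of smooth spaces, since each of their components is a smooth function of finitely many coordinates. With $G'=\mu^{-1}(0)$, the maps
\[G'\times A\to G\colon (g,a)\mapsto g*a\qquad\text{and}\qquad G\to G'\times A\colon g\mapsto\big(g*(-\mu(g)),\mu(g)\big)\]
are therefore mutually inverse isomorphisms. We conclude that $G\cong G'\times\sS\cong G'\times\sS\times\sS\cong G\times\sS$.
\end{proof}

It remains to check that a manifold structure on $G$ is automatically of the desired kind.

\begin{proposition}\label{proposition:Lie}
Assume that the smooth space $G$ is isomorphic to a Fr\'echet manifold. With this manifold structure, $G$ is a regular Lie group with Lie algebra $\Ci(M,\fk)$, and the evaluation map is smooth.
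\end{proposition}

\begin{proof}
The plots of the manifold $G$ are the smooth maps $U\times M\to K$. So multiplication, inversion, evaluation and the restrictions $G\to G_n$ send plots to plots, and are smooth. The differentials of the restrictions combine to a continuous homomorphism of Lie algebras
\[D\colon T_1G\to\varprojlim\fg_n=\Ci(M,\fk).\]
It is surjective, since $t\mapsto\exp(t\zeta)$ is a plot for every $\zeta\in\Ci(M,\fk)$.

To see that $D$ is injective, let $c$ be a smooth curve in $G$ with $c(0)=1$ and $D(\dot c(0))=0$. Let $\xi(t)=c(t)^{-1}\partial_tc(t)$, computed pointwise, so that $\xi(0)=0$. The plot
\[C(u,t)=\evol\big(v\mapsto u\,\xi(tv)\big)\]
satisfies $C(t,t)=c(t)$ and $C(0,t)=C(u,0)=1$. The chain rule in the manifold $G$ gives $\dot c(0)=0$. By the open mapping theorem, $D$ is an isomorphism of Fr\'echet spaces.

Under this identification, the logarithmic derivative of a curve in $G$ is computed pointwise. Every smooth curve in $\Ci(M,\fk)$ is thus the logarithmic derivative of a smooth curve in $G$, and the evolution map is the pointwise map $\evol$. It sends plots to plots, so it is smooth. Hence $G$ is regular.
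\end{proof}

\begin{corollary}\label{corollary:FixedK}
Let $M$ be non-compact and $K\neq 1$. If $(M,K)$ is homotopy constant, then $G$ is a regular Fr\'echet--Lie group with Lie algebra $\Ci(M,\fk)$ and smooth evaluation map. Moreover, $G$ is diffeomorphic to $L\times\sS$ for every $L$ as in proposition \ref{proposition:Stable}.
\end{corollary}

\begin{proof}
By theorem \ref{theorem:IntroCancellation} and proposition \ref{proposition:Stable}, we have $G\cong G\times\sS\cong L\times\sS$. Now apply proposition \ref{proposition:Lie}.
\end{proof}

\section{Equivalent conditions for the Lie group structure}\label{section:Equivalences}

We now prove theorems \ref{theorem:Main} and \ref{theorem:Classification}. For compact $M$, all conditions of theorem \ref{theorem:Main} are known to hold, so we assume that $M$ is non-compact.

\subsection{Existence and classification}

\begin{proof}[Proof of the implications $\eqref{item:Homology}\Rightarrow\eqref{item:Lie}\Rightarrow\eqref{item:LC}$]
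The case $K=1$ is trivial. For $K\neq 1$, the first implication follows from proposition \ref{proposition:Homology} and corollary \ref{corollary:FixedK}. The second holds because Fr\'echet manifolds are locally contractible.
\end{proof}

\begin{proof}[Proof of theorem \ref{theorem:Classification}]
By proposition \ref{proposition:Stable}, we can choose $L$ open in $s$. Then $G\cong L\times\sS$ is open in $s\times\sS\cong\sS$. This isomorphism also shows that $G$ is homotopy equivalent to the value $Z$. So if two such groups are homotopy equivalent, the same $L$ serves for both, and they are diffeomorphic. If $M$ is acyclic, we can take $L=K$ by proposition \ref{proposition:Homology} and example \ref{example:GroupTransport}.
\end{proof}

\subsection{Necessity of the homological condition}

We say that a tower of groups $(A_n)$ \emph{vanishes} if for each $n$ there is an $m\geq n$ for which $A_m\to A_n$ is trivial. If $A_n\to B_n\to C_n$ is an exact sequence of towers and the outer towers vanish, then so does the middle one.

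For a based space $Y$ and $i\geq 1$, let $P^i_n(Y)$ be the group of based homotopy classes of maps $S^i\wedge(M/M_n)\to Y$. For varying $n$, these groups form a tower.

\begin{lemma}\label{lemma:Vanishing}
If $G=\Ci(M,K)$ is locally contractible, then the tower $(P^i_n(K))_n$ vanishes for every $i\geq 1$.
\end{lemma}

\begin{proof}
Write $N_n$ for the kernel of $G\to G_n$. Fix $n$. Let $O\subseteq K$ be a neighborhood of $1$ on which the logarithm is defined, and put $V=\{g\in G\mid g(M_{n+1})\subseteq O\}$. Choose a smooth function $\chi$ which equals $1$ on $M_n$ and is supported in the interior of $M_{n+1}$. Then
\[r\colon V\to N_n\colon g\mapsto g\exp(-\chi\log g)\]
is continuous, and it is the identity on $N_{n+1}$. By assumption, there is a neighborhood $W\subseteq V$ of $1$ that is contractible in $V$. It contains $N_m$ for some $m>n$. Composing a contraction with $r$ shows that the inclusion $N_m\to N_n$ is null-homotopic.

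An element of $P^i_{m+1}(K)$ is represented by a map $u\colon S^i\times M\to K$ which equals $1$ on $S^i\times M_{m+1}$ and on $*\times M$. This map is homotopic, relative to $S^i\times M_m$, to a smooth map, and the latter defines a continuous map $S^i\to N_m$. Hence there is a homotopy $u_t$, relative to $S^i\times M_n$, from $u$ to a map that does not depend on the point of $S^i$. Then $u_t(z,p)\,u_t(*,p)^{-1}$ is a based null-homotopy. So $P^i_{m+1}(K)\to P^i_n(K)$ is trivial.
\end{proof}

\begin{proof}[Proof of the implication $\eqref{item:LC}\Rightarrow\eqref{item:Homology}$]
For $N\geq 1$ and $i\geq 2$, the fibration $U(N)\to U(N+1)\to S^{2N+1}$ gives an exact sequence of towers
\[P^i_n(U(N+1))\to P^i_n(S^{2N+1})\to P^{i-1}_n(U(N)).\]
By lemma \ref{lemma:Vanishing}, the tower $(P^i_n(S^q))_n$ vanishes for all $i\geq 2$ and all odd $q\geq 3$.

We claim that the tower $(H^j(M,M_n;\bZ))_n$ vanishes for every $j\geq 0$. This is clear for $j>\dim M$, and we proceed by descending induction. Assume that the claim holds in all degrees greater than $j$. By the Bockstein sequences, it then holds in those degrees for every finitely generated coefficient group.

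Choose $i\geq 2$ such that $q=i+j$ is odd. A class in $H^j(M,M_m;\bZ)$ corresponds to a map $S^i\wedge(M/M_m)\to K(\bZ,q)$. The successive obstructions to lifting this map through the Postnikov tower of $S^q$ lie in the groups
\[H^{j+r+1}\big(M,M_m;\pi_{q+r}(S^q)\big),\qquad r\geq 1.\]
These groups are zero once $j+r+1>\dim M$, and for each of the finitely many other values of $r$ they form a vanishing tower. We can thus kill the obstructions one after the other by passing to smaller indices. It follows that for every $n'$ there is an $m\geq n'$ such that the image of $H^j(M,M_m;\bZ)$ in $H^j(M,M_{n'};\bZ)$ is contained in the image of $P^i_{n'}(S^q)$. Given $n$, choose $n'$ such that $P^i_{n'}(S^q)\to P^i_n(S^q)$ is trivial. Then $H^j(M,M_m;\bZ)\to H^j(M,M_n;\bZ)$ is zero, which proves the claim.

In particular, the map $H^j(M,M_m;\bZ)\to H^j(M;\bZ)$ is zero for large $m$. So $H^j(M;\bZ)$ embeds in $H^j(M_m;\bZ)$ and is finitely generated. If some $H_j(M;\bZ)$ were not finitely generated, then $H^j(M;\bZ)$ or $H^{j+1}(M;\bZ)$ would be uncountable \cite[proposition 3F.12]{Hatcher02}. Hence $H_*(M;\bZ)$ is finitely generated.
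\end{proof}

\end{document}
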